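\documentclass[11pt,reqno]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\ov}{\overline}
\renewcommand{\theenumi}{\roman{enumi}}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\title{Local solubility in products of projective spaces via Gauss sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the formula of Fisher, Ho, and Park for the probability that a bidegree $(2,2)$-form over $\Z_p$ has a zero over $\Q_p$. Two identities of measures, checked with Gauss sums, replace their case analysis of $(2,2)$-forms. The proof is self-contained and treats all primes alike. We also simplify the proof of their theorem that a positive proportion of hypersurfaces in a product of projective spaces are everywhere locally soluble.
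\end{abstract}
\maketitle

\section{Introduction}

A variety over $\Q$ is called \emph{everywhere locally soluble} when it has a point over each completion $\Q_\nu$. For a family of hypersurfaces, one measures how often this happens by counting the defining forms with integer coefficients in $[-H,H]$ and letting $H\to\infty$. We write $c_\nu$ for the limiting proportion that have a point over $\Q_\nu$.

Poonen and Voloch \cite{PV} proved that, for hypersurfaces of fixed degree in $\PP^n$ with $n\ge2$, plane conics excepted, the everywhere locally soluble ones have density $\prod_\nu c_\nu>0$. More general families were treated by Bright, Browning, and Loughran \cite{BBL}. Bhargava, Cremona, and Fisher found the factors $c_p$ for plane cubics \cite{BCF16} and for the genus one curves given by binary quartics \cite{BCF21}. For products of projective spaces, Fisher, Ho, and Park \cite{FHP} obtained the following two theorems, both of which we reprove here.

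\begin{theorem}\label{thm:PV}
Let $n_1,\dots,n_k,d_1,\dots,d_k$ be positive integers. If $k=1$, assume that $n_1\ge2$ and $(n_1,d_1)\ne(2,2)$. Then the everywhere locally soluble hypersurfaces of multidegree $(d_1,\dots,d_k)$ in $\PP^{n_1}\times\dots\times\PP^{n_k}$ have density $\prod_\nu c_\nu$, and this product is positive.
\end{theorem}

\begin{theorem}\label{thm:loc}
For every prime $p$, a random $(2,2)$-form over $\Z_p$ has a zero in $\PP^1(\Q_p)\times\PP^1(\Q_p)$ with probability
\[ \rho(p)=1-\frac{p(p-1)(p^2-1)f(p)}{8(p^8-1)(p^9-1)}, \]
where $f(p)=4p^{11}-4p^{10}+4p^9-p^8+5p^7-2p^6+5p^5-p^4+2p^3-2p^2+6p-2$.
\end{theorem}

Theorem~\ref{thm:PV} is proved in Section~\ref{sec:PV}. We keep the sieve argument of \cite{PV,FHP}, but first restrict to a surface, which removes the need for the binomial inequality in \cite{FHP}.

Most of the work in \cite{FHP} goes into Theorem~\ref{thm:loc}. The proof there sorts and counts the $(2,2)$-forms over $\F_p$ by factorization type. It then treats five types, with subcases, by coupled recursions, and imports three probabilities from \cite{BCF21}. Our proof makes no classification of $(2,2)$-forms. It rests on a direct comparison with the following two families.

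\begin{definition}
Let $R_d$ be the module of forms of degree $d$ in $\Z_p[X_0,X_1]$. For $e\in\{0,1\}$, put
\[ W_e=\{\,G=p^e(Z^2+hZ)+g \;:\; h\in R_2,\ g\in R_4\,\}. \]
We call $G$ \emph{soluble} if $G(x,z)=0$ for some nonzero $x\in\Q_p^2$ and some $z\in\Q_p$. Let $u_e$ be the probability that a random element of $W_e$ is insoluble.
\end{definition}

\begin{theorem}\label{thm:compare}
With $t=1/p$, we have
\[ (1-t^8)\bigl(1-\rho(p)\bigr)=\tfrac12t^2(1-t)(1+t^3)-t(1-t^2)(u_0+t^4u_1). \]
\end{theorem}

This relation is the new ingredient. We prove it in Section~\ref{sec:22}, using the Gauss sums of Section~\ref{sec:gauss}. The elements of $W_0$ are the generalised binary quartics of \cite{BCF21}, and the values of $u_0$ and $u_1$ can be read off from that paper. So that no part of the work is left to a citation, we derive them in Section~\ref{sec:quartics} by a condensed form of the method of \cite{BCF21}.

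\section{The theorem of Poonen--Voloch for products}\label{sec:PV}

We use the sieve of Ekedahl in the following form, due to Poonen and Stoll \cite[Lemmas 20 and 21]{PS}.

\begin{lemma}\label{lem:sieve}
Let $U_\infty\subset\R^m$ be stable under positive scaling, and let $U_p\subset\Z_p^m$ for each prime $p$. Assume that all these sets have boundary of measure zero. Let $s_p$ be the measure of $U_p$, and $s_\infty$ the proportion of $[-1,1]^m$ lying in $U_\infty$. Suppose that there are two coprime polynomials over $\Z$ which, for all large $p$, both vanish modulo $p$ on $U_p$. Then $\sum s_\nu$ converges, and the points of $\Z^m$ lying in no $U_\nu$ have density $\prod_\nu(1-s_\nu)$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:PV}]
If some $d_i=1$ then every form has a rational zero, so assume that all $d_i\ge2$. Let $U_\nu$ be the set of forms with no zero over $\Q_\nu$. It is open by compactness, and a form with a smooth zero lies in the interior of its complement. The boundary therefore consists of singular forms, and has measure zero. Hence $c_\nu=1-s_\nu$, which is positive because forms with a smooth rational zero exist. It remains to find the two polynomials required by Lemma~\ref{lem:sieve}.

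If $k\ge2$, restrict the forms to a product of coordinate lines in the first two factors and coordinate points in the others. If $k=1$, restrict to a coordinate plane when $d_1\ge3$, and to the Segre quadric in a coordinate $\PP^3$ when $d_1=2$. In each case restriction is a linear surjection over $\Z$, either onto the forms on $\PP^1\times\PP^1$ of a fixed bidegree with both entries at least $2$, or onto the ternary forms of a fixed degree at least $3$.

On $\PP^1\times\PP^1$, the products of forms of nonzero bidegrees $(a,b)$ and $(a',b')$ have codimension $ab'+a'b\ge2$. On $\PP^2$, the products of forms of positive degrees $a$ and $a'$ have codimension $aa'\ge2$. So two coprime integer polynomials vanish on all forms whose restriction is zero or factors, over $\ov\Q$ and hence over $\ov\F_p$ for large $p$. Any other restriction defines a geometrically integral curve of bounded degree over $\F_p$. Such a curve has $p+O(\sqrt p)$ points \cite{LW}, of which $O(1)$ are singular. For large $p$, Hensel's lemma then gives a zero over $\Q_p$.
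\end{proof}

\section{Gauss sums}\label{sec:gauss}

From now on we fix $p$ and put $t=1/p$. A bar denotes reduction modulo $p$. Random elements are uniformly distributed and independent, and $\E$ denotes the mean. Let $\psi$ be an additive character of $\Q_p$ with kernel $\Z_p$. Let $\OO=\Z_p[\omega]$ be the ring of integers of the unramified quadratic extension of $\Q_p$, with $\omega$ chosen to have trace $1$. For a polynomial $\beta$ over $\OO$, we write $N\beta$ for the product of $\beta$ and its conjugate.

To a linear map $\xi\colon R_4\to\Q_p$ we attach the lattice
\[ M(\xi)=\{s\in R_2:\xi(sR_2)\subset\Z_p\}. \]
Let the group $R_2/M(\xi)$ have order $p^\ell$ and be a product of $r$ nontrivial cyclic groups. Then $0\le r\le3$, and $r=0$ exactly when $\xi$ takes values in $\Z_p$. Replacing $\xi$ by $p\xi$ replaces $\ell$ by $\ell-r$.

\begin{lemma}\label{lem:gauss}
For random $b,c\in R_2$ and $\beta\in R_2\otimes\OO$, we have
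\[ \E\,\psi(\xi(bc))=t^\ell \qquad\text{and}\qquad \E\,\psi(\xi(N\beta))=(-t)^\ell. \]
\end{lemma}

\begin{proof}
The mean of $\psi(\xi(bc))$ over $c$ is $1$ if $b\in M(\xi)$, and $0$ otherwise. This gives the first formula.

The Hermitian form $\xi(N\beta)$ has the same matrix as the bilinear form $\xi(bc)$, and it can be diagonalized over $\OO$. Indeed, as the trace is onto, the least valuation of a matrix entry is attained by the value of the form at some vector, which can then be split off. Diagonalizing preserves elementary divisors. So it suffices to show that $\E\,\psi(\gamma Ny)=(-t)^j$ for random $y\in\OO$, when $\gamma$ has order $p^j$ in $\Q_p/\Z_p$. This is clear for $j=0$. The norm maps $\OO^\times$ onto $\Z_p^\times$, so the units contribute $-(1-t^2)/(p-1)=-t-t^2$ if $j=1$, and $0$ if $j\ge2$. The nonunits contribute $t^2$ if $j=1$, and by induction $t^2(-t)^{j-2}$ if $j\ge2$.
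\end{proof}

\begin{lemma}\label{lem:eval}
Suppose that $r\ge1$. Say that $\xi$ is \emph{supported at} a primitive vector $x\in\Z_p^2$ if, for some $\gamma\in\Q_p$, we have $\xi(g)\equiv\gamma g(x)\pmod{\Z_p}$ for all $g\in R_4$. This forces $r=1$ and $v_p(\gamma)=-\ell$. If $r=1$, then $\xi$ is supported at a random $x$ with probability $t^\ell/(1+t)$.
\end{lemma}

\begin{proof}
If $\xi$ is supported at $x$ then $M(\xi)=\{s:\gamma s(x)\in\Z_p\}$, which proves the first claim. Now let $r=1$ and put $m_i=p^\ell\xi(X_0^{4-i}X_1^i)$. The matrix $(m_{i+j})_{0\le i,j\le2}$ is integral and nonzero modulo $p$, and its $2\times2$ minors vanish modulo $p^\ell$. Since $m_2^2\equiv m_0m_4$, $m_1^2\equiv m_0m_2$ and $m_3^2\equiv m_2m_4$, one of $m_0,m_4$ is a unit, say $m_0$. The congruences $m_0m_{i+j}\equiv m_im_j$ then give $m_i\equiv m_0(m_1/m_0)^i\pmod{p^\ell}$. Thus $\xi$ is supported at $x$ exactly when $x$ reduces to $(m_0:m_1)$, which is one of the $p^\ell(1+t)$ points of $\PP^1(\Z/p^\ell\Z)$.
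\end{proof}

\section{Local solubility for $(2,2)$-forms}\label{sec:22}

\subsection{Two identities of measures}

We compare five probability measures on $W_e$. The first is the Haar measure $\mu_e$. The second, $\sigma_e$, is obtained by choosing at random a primitive $x\in\Z_p^2$, an element $z\in\Z_p$ and a form $h\in R_2$, and then choosing $g$ at random subject to $G(x,z)=0$. The other three are the distributions of
\begin{align*}
\lambda_e^0&:\quad p^e(Z+a)(Z+d)+p^e\,bc,\\
\lambda_e^+&:\quad p^e(Z+a)(Z+d)+p^{1-e}\,bc,\\
\lambda_e^-&:\quad p^eN(Z+\alpha)+p^{1-e}N\beta,
\end{align*}
for random $a,b,c,d\in R_2$ and $\alpha,\beta\in R_2\otimes\OO$.

\begin{proposition}\label{prop:key}
We have
\begin{align}
\lambda_0^0-\tfrac12t^2(1+t)\lambda_0^+-\tfrac12t^2(1-t)\lambda_0^-
  &=(1-t^2)\bigl((1+t)\sigma_0-t\mu_0\bigr),\label{eq:key0}\\
-t^3\lambda_1^0+\tfrac12(1+t)\lambda_1^+-\tfrac12(1-t)\lambda_1^-
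  &=(1-t^2)\bigl((1+t)\sigma_1-\mu_1\bigr).\label{eq:key1}
\end{align}
\end{proposition}

\begin{proof}
Identify $W_e$ with the compact group $R_2\oplus R_4$. It is enough to check that the two sides agree on each character $\chi(G)=\psi(\eta(h)+\xi(g))$, where $\eta\colon R_2\to\Q_p$ and $\xi\colon R_4\to\Q_p$ are linear.

We first reduce to the case $\eta=0$. Suppose that $\eta(s)\notin\Z_p$ for some $s\in M(p^e\xi)$. Each of the five distributions is unchanged on adding $p^es(Z+w)$ to $G$, for a suitable $w\in R_2$ depending on the random choices. For $\mu_e$ take $w=0$; for $\sigma_e$ take $w$ with $w(x)=-z$; for the others replace $a$ by $a+s$, or $\alpha$ by $\alpha+\omega s$. This multiplies $\chi(G)$ by $\psi(\eta(s))\ne1$, so all five means of $\chi$ vanish.

We may therefore assume that $\psi\circ\eta$ is a character of $R_2/M(p^e\xi)$. The pairing $\psi(p^e\xi(sh))$ on this finite group is perfect, so for some $s\in R_2$ the map $h\mapsto\eta(h)+p^e\xi(sh)$ takes values in $\Z_p$. The substitution $Z\mapsto Z+s$ preserves all five measures and turns $\chi$ into a constant multiple of $\psi(\xi(g))$.

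So let $\chi(G)=\psi(\xi(g))$. Applying Lemma~\ref{lem:gauss} to $\xi$ and $p\xi$ gives
\[ \lambda_e^0(\chi)=t^{2\ell-2er},\qquad \lambda_e^\pm(\chi)=(\pm t)^{2\ell-r}. \]
The left sides of the two identities thus take the following values on $\chi$.
\[ \renewcommand{\arraystretch}{1.2}
\begin{array}{c|ccc}
 & r=0 & r=1 & r=2,3\\ \hline
e=0 & 1-t^2 & (1-t^2)\,t^{2\ell} & 0\\
e=1 & (1-t^2)\,t & (1-t^2)\,t^{2\ell-1} & 0
\end{array} \]
If $r=0$ then $\chi=1$, and the right sides have these values too. If $r\ge1$ then $\mu_e(\chi)=0$. To find $\sigma_e(\chi)$, we average first over $g$, which runs through a coset of the kernel of evaluation at $x$. The result is $0$ unless $\xi$ is supported at $x$, in which case it is $\psi\bigl(-\gamma p^ez(z+h(x))\bigr)$. Since $z$ and $z+h(x)$ are independent and uniform, this has mean $t^{\ell-e}$. By Lemma~\ref{lem:eval}, $(1+t)\sigma_e(\chi)$ is $t^{2\ell-e}$ if $r=1$, and $0$ if $r\ge2$, in agreement with the table.
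\end{proof}

\subsection{Relation to quartics}

\begin{proof}[Proof of Theorem~\ref{thm:compare}]
We evaluate each measure on the open set $I_e\subset W_e$ of insoluble elements. By definition $\mu_e(I_e)=u_e$ and $\sigma_e(I_e)=0$.

Nonzero norms have even valuation, so a zero of $p^eN(Z+\alpha)+p^{1-e}N\beta$ must have $\beta(x)=0$. The two components of $\beta$ in $R_2$ almost surely have no common root. Hence $\lambda_e^-(I_e)=1$.

An element of $W_e$ is soluble exactly when its discriminant in $Z$ takes a square value, possibly $0$, at some $x\ne0$. The same holds for a $(2,2)$-form and its discriminant in $Y_0,Y_1$. Now $(Z+a)(Z+d)+bc$ has the same discriminant as the random $(2,2)$-form $bY_0^2+(a-d)Y_0Y_1+cY_1^2$. Hence $\lambda_e^0(I_e)=1-\rho(p)$.

For $\lambda_e^+$ the discriminant is $p^{2e}(a-d)^2-4pbc$. Take $e=0$. If $\ov a\ne\ov d$, then $\ov a-\ov d$ is nonzero at one of the $p+1\ge3$ points of $\PP^1(\F_p)$, and Hensel's lemma gives a zero of $G$. The remaining event $\ov a=\ov d$ has probability $t^3$, and on it the discriminant is distributed as for $e=1$. So if $J=\lambda_1^+(I_1)$, then $\lambda_0^+(I_0)=t^3J$.

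Proposition~\ref{prop:key} now gives
\begin{align*}
(1-\rho(p))-\tfrac12t^5(1+t)J-\tfrac12t^2(1-t)&=-t(1-t^2)u_0,\\
-t^3(1-\rho(p))+\tfrac12(1+t)J-\tfrac12(1-t)&=-(1-t^2)u_1.
\end{align*}
Adding $t^5$ times the second equation to the first eliminates $J$ and proves the theorem.
\end{proof}

The first identity also spares us any point counting on genus one curves over $\F_p$.

\begin{corollary}\label{cor:norm}
Almost every insoluble $G\in W_0$ is congruent modulo $p$ to $N(Z+\alpha)$ for some $\alpha\in R_2\otimes\OO$.
\end{corollary}

\begin{proof}
The set $S$ of exceptions is null for $\sigma_0$ and $\lambda_0^-$. It is null for $\lambda_0^+$ as well, since there insolubility forces $\ov a=\ov d$. So \eqref{eq:key0} gives $\lambda_0^0(S)+t(1-t^2)\mu_0(S)=0$.
\end{proof}

\begin{remark}
The following background suggested Proposition~\ref{prop:key}, but is not used in any proof. The measures $\lambda_0^0,\lambda_0^+,\lambda_0^-$ describe the reduced norm of $Z+\theta$, where $\theta$ is a random binary quadratic form with coefficients in $M_2(\Z_p)$, in an Eichler order of level $p$, or in the maximal order of the quaternion division algebra. On an insoluble genus one double cover of $\PP^1$, Tate--Lichtenbaum duality \cite{Lic} divides the rational divisor classes of degree $2$ equally between the split and nonsplit algebras. The weights are modelled on the Euler--Poincar\'e function of the tree of $\mathrm{PGL}_2(\Q_p)$; see \cite{Kot}. A similar combination of the same three orders occurs in work of Du and Yang \cite{DY} on Kudla's matching principle.
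\end{remark}

\section{Local solubility for binary quartics}\label{sec:quartics}

It remains to compute $u_0$ and $u_1$. The recursions in this section are adapted from \cite[Section~2]{BCF21}, and are arranged so as to treat $W_0$ and $W_1$ together.

\subsection{Preliminaries}

A zero of $G\in W_e$ can be scaled so that $(X_0,X_1)$ is primitive, and then $Z$ is integral. We say that it lies \emph{above} the corresponding point of $\PP^1(\F_p)$. The action of $\mathrm{GL}_2(\Z_p)$ and the shifts $Z\mapsto Z+s$ preserve both $\mu_e$ and solubility. We now use affine coordinates, writing
\[ G(x,z)=p^e\bigl(z^2+(h_0+h_1x+h_2x^2)z\bigr)+g_0+g_1x+\dots+g_4x^4. \]

Call $G$ \emph{degenerate} if $e=0$ and $G\equiv(z+s)^2\pmod p$ for some $s\in R_2$, or if $e=1$ and $\ov G=0$. Its \emph{successor} is then $G(x,pz-s)/p$ or $G/p$ respectively. The successor lies in $W_{1-e}$ and has zeros at the same values of $x$ as $G$. A random element of $W_e$ is degenerate with probability $t^5$, and its successor is then a random element of $W_{1-e}$.

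\subsection{Double roots}

\begin{lemma}\label{lem:search}
Let $\Psi\in\Z_p[x,z]$ have random constant term, its other coefficients being fixed. The probability that $\Psi$ has no zero in $\Z_p^2$ is
\begin{enumerate}
\item $t/(1+t)$, if $\ov\Psi$ has degree $2$ and its quadratic part $Q$ is irreducible over $\F_p$;
\item $1/2$, if $\Psi=\phi_0(x)+p\phi_1(x,z)$, where $\ov\phi_0$ has degree $2$ and $\ov\phi_1(x_0,z)$ has degree $2$ for every $x_0\in\F_p$.
\end{enumerate}
\end{lemma}

\begin{proof}
We search for a zero, reading one digit of the constant term at each step.

(i) Write $\ov\Psi=Q(x-x_0,z-z_0)+c$, where $c\in\F_p$ is random. If $c\ne0$ there is a smooth zero, which lifts. If $c=0$, we pass to $\Psi(x_0+px,z_0+pz)/p$, whose reduction is a random constant. If that constant is nonzero there is no zero. Otherwise we divide by $p$ and are again in case (i). The probability is therefore $t(1-t)(1+t^2+t^4+\cdots)=t/(1+t)$.

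(ii) The mean number of distinct roots of $\ov\phi_0$ in $\F_p$ is $1$, so it is as likely to have none as to have two. In the first event $\Psi$ has no zero, and in the second it has one. If instead there is a double root $x_0$, we pass to $\Psi(x_0+px,z)/p$. By Taylor expansion this is again in case (ii), with $x$ and $z$ exchanged. So the two outcomes are equally likely at every step.

If the search never stops, then for every $j$ some $\Psi(x_j+p^jx,z_j+p^jz)$ is divisible by $p^{2j}$. The limit of $(x_j,z_j)$ is then a singular zero of $\Psi$. This has probability $0$, since a polynomial in characteristic $0$ has finitely many critical values.
\end{proof}

\begin{lemma}\label{lem:double}
Let $G\in W_e$ be random with a given reduction modulo $p$.
\begin{enumerate}
\item If $e=0$ and $\ov G=N(z+\omega s)$, where $s$ is a quadratic form over $\F_p$ with exactly two roots in $\PP^1(\F_p)$, then $G$ is insoluble with probability $\kappa:=(1+t)^{-2}$.
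\item If $e=1$ and $\ov g$ has exactly $j$ roots in $\PP^1(\F_p)$, each of multiplicity $2$, then $G$ is insoluble with probability $2^{-j}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Every zero of $G$ lies above a root. Move a root to $0$, and fix all coefficients except $g_0\in p\Z_p$. In (i), a zero above $0$ requires $p\mid z$ and $p^2\mid g_0$, and then Lemma~\ref{lem:search}(i) applies to $G(px,pz)/p^2$. So there is no such zero with probability $1-t+t^2/(1+t)=1/(1+t)$. In (ii), Lemma~\ref{lem:search}(ii) applies to $G(px,z)/p$ with the variables exchanged, and the probability is $1/2$.

We must show that two roots behave independently. Place them at $0$ and $\infty$, and let both $g_0$ and $g_4$ vary in $p\Z_p$. Let $P_n$ be the probability that there is no zero above $0$, given $g_4$ and $g_0\bmod p^n$. It is $0$ or $1$ if the search has stopped after reading these digits of $g_0$, and otherwise it depends only on $n$. Up to that point the search sees only $G(px,z)\bmod p^n$, where $g_4$ is multiplied by $p^4$. So $P_n$ depends on $g_4$ only modulo $p^{n-1}$. Define $P_n'$ symmetrically at $\infty$. Given $g_0$ and $g_4$ modulo $p^{n-1}$, the variables $P_n$ and $P_n'$ are then independent, with means $P_{n-1}$ and $P'_{n-1}$. Hence $\E(P_nP_n')=P_1P_1'$ for all $n$. Finally, $P_nP_n'$ tends almost surely to the indicator function of insolubility.
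\end{proof}

\subsection{The recursion}

\begin{definition}
Let $(*)$ be the condition that $z^2+h_2z+g_4$ is irreducible modulo $p$ if $e=0$, and that $g_4$ is a unit if $e=1$. It excludes zeros above $\infty$. Let $B_e$ be the probability of insolubility in $W_e$ given $(*)$. Let $A_e$ be this probability given also that $G\equiv p^e(z^2+h_2x^2z)+g_4x^4\pmod p$.
\end{definition}

\begin{lemma}\label{lem:count}
We have
\begin{align*}
B_0&=\tfrac12t^2(1-t)(1+\kappa)+t^3A_0, &
u_0&=\tfrac12(1-t)\bigl(B_0+t^3\kappa+t^4A_0\bigr)+t^5u_1,\\
B_1&=\tfrac38(1-t^3)+t^3A_1, &
u_1&=(1-t)\bigl(B_1+\tfrac14t^2+t^4A_1\bigr)+t^5u_0.
\end{align*}
\end{lemma}

\begin{proof}
The degenerate elements contribute $t^5u_{1-e}$ to $u_e$, so we consider the others.

Let $e=0$. By Corollary~\ref{cor:norm} we need only consider $\ov G=N(z+s_0+\omega s)$, where $s_0$ and $s\ne0$ are quadratic forms over $\F_p$. Each $s$, taken up to scalars, accounts for $p^3(p-1)/2$ reductions, and so for measure $\frac12(1-t)t^4$. The probability of insolubility is $1$, $\kappa$ or $A_0$, according as $s$ has no root, two roots or a double root in $\PP^1(\F_p)$. Condition $(*)$ has measure $\frac12(1-t)$, and holds here exactly when $s(\infty)\ne0$. Thus $B_0=t^4\bigl(\binom p2(1+\kappa)+pA_0\bigr)$. Of the $s$ vanishing at $\infty$, there are $p$ with two roots and one with a double root. This gives $u_0$.

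Let $e=1$. If $\ov g$ has a simple root in $\PP^1(\F_p)$ then $G$ is soluble. By inclusion--exclusion, the number of monic quartics over $\F_p$ with no root is
\[ \textstyle\sum_{j=0}^4(-1)^j\binom pj p^{4-j}=\frac18p(p-1)(3p^2+p+2). \]
The others with no simple root have one double root, two double roots or a quadruple root. So
\[ \textstyle p^4B_1=\frac18p(p-1)(3p^2+p+2)+\frac12p\binom p2+\frac14\binom p2+pA_1=\frac38(p^4-p)+pA_1. \]
The polynomial $\ov g(x)$ has degree $4-i$ with probability $(1-t)t^i$. In odd degree there is a simple root, possibly at $\infty$. In degrees $4$, $2$ and $0$, the probabilities of insolubility are $B_1$, $\frac12\cdot\frac{1-t}2+\frac14t=\frac14$ and $A_1$. This gives $u_1$.
\end{proof}

\begin{lemma}\label{lem:chain}
We have
\[ A_0=(1-t)\Bigl(1+\frac{t^2}2+\frac{t^3}2+t^5\Bigr)+t^6B_0,\qquad
   A_1=(1-t)\Bigl(\frac12+t^2+\frac{t^4}{2(1+t)}+\frac{t^5}2\Bigr)+t^6B_1. \]
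\end{lemma}

\begin{proof}
Every zero lies above $0$, so we ask whether $G(px,z)$ has a zero in $\Z_p^2$. This polynomial is degenerate. Row $0$ of the table describes its successor, and row $j+1$ describes the successor of row $j$, given that row $j$ is degenerate.
\[ \begin{array}{c|cc|cc|c}
 & \multicolumn{2}{c|}{\text{for }A_0} & \multicolumn{2}{c|}{\text{for }A_1} & \text{for both}\\
j & \text{space} & h_0,h_1,h_2 & \text{space} & h_0,h_1,h_2 & g_0,g_1,g_2,g_3,g_4\\ \hline
0 & W_1 & 0,1,1 & W_0 & 0,1,2 & 0,1,2,3,3\\
1 & W_0 & 0,1,1 & W_1 & 0,0,1 & 0,0,1,2,2\\
2 & W_1 & 0,0,0 & W_0 & 0,0,1 & 0,0,0,1,1\\
3 & W_0 & 0,0,0 & W_1 & 0,0,0 & 0,0,0,0,0
\end{array} \]
An entry $m$ means that the coefficient is random in $p^m\Z_p$, except that $h_2$ and $g_4$ are $p^m$ times their original values. Any shift $z\mapsto z-s$ needed in row $j$ has $\deg s\le j/2$, and so preserves the distribution in that row. For $j\le2$, row $j$ is degenerate with probability $t^{j+1}$. Row $3$ is random subject to $(*)$. Therefore
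\[ A_e=w_{1-e,0}+t\,w_{e,1}+t^3w_{1-e,2}+t^6B_e, \]
where $w_{i,j}$ is the probability that the element of $W_i$ in row $j$ is nondegenerate and has no zero in $\Z_p^2$.

In row $0$ the reduction is a random monic quadratic in $z$, or a random constant. Hence $w_{0,0}=\frac12(1-t)$ and $w_{1,0}=1-t$. In row $1$ the reduction has the extra term $\ov g_1x$, which gives a smooth zero unless it vanishes. Hence $w_{i,1}=t\,w_{i,0}$.

In row $2$ with $i=1$, either $g_2$ is a unit and Lemma~\ref{lem:search}(ii) applies, or the reduction is as in row~$1$. For $i=0$, consider the quadratic part $z^2+\ov h_1xz+\ov g_2x^2$ of the reduction. It is irreducible with probability $\frac12(1-t)$, and then Lemma~\ref{lem:search}(i) applies. If it has distinct factors over $\F_p$, there is a smooth zero. With probability $t$ it is a square, and then a shift of $z$ makes the reduction as in row~$1$. Thus
\[ w_{1,2}=\frac{1-t}2+t\,w_{1,1},\qquad w_{0,2}=\frac{1-t}2\cdot\frac t{1+t}+t\,w_{0,1}, \]
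and the lemma follows.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem~\ref{thm:loc}]
Put $D=8(1+t)(1-t^9)$. Substituting $B_e$ from Lemma~\ref{lem:count} into Lemma~\ref{lem:chain} gives
\begin{align*}
(1+t)DA_0&=4(2+2t-t^2+t^6-2t^7-t^{10}-t^{11}),\\
DA_1&=4+4t^2-4t^4+3t^6-t^7-3t^9-3t^{10}.
\end{align*}
The other two equations of Lemma~\ref{lem:count} become
\begin{align*}
D(u_0-t^5u_1)&=2t^2(2-t^2-2t^3+t^4+t^7-3t^8+2t^{10}-t^{12}+t^{13}),\\
D(u_1-t^5u_0)&=(1-t^2)(3+2t^2+t^3+4t^5-4t^7-t^{10}-2t^{11}-3t^{13}).
\end{align*}
Their unique solution, which agrees with \cite{BCF21}, is
\begin{align*}
Du_0&=t^2(4-2t^2-t^3+2t^4-t^5+t^6-3t^8),\\
Du_1&=3-t^2+t^3-2t^4+3t^5-4t^7+2t^9-2t^{10}.
\end{align*}
By Theorem~\ref{thm:compare},
\begin{align*}
\frac{8(1-t^8)(1-t^9)}{t^2(1-t)}\bigl(1-\rho(p)\bigr)
&=4(1+t^3)(1-t^9)-t^{-1}Du_0-t^3Du_1\\
&=4-4t+3t^3+t^4-t^5+t^7-3t^8-t^9+4t^{10}-6t^{12}+2t^{13}\\
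&=(1-t^2)\,t^{11}f(1/t).
\end{align*}
Setting $t=1/p$ gives the stated formula.
\end{proof}

\begin{thebibliography}{BCF21}

\bibitem[BCF16]{BCF16} M. Bhargava, J. Cremona, and T. Fisher, \emph{The proportion of plane cubic curves over $\Q$ that everywhere locally have a point}, Int. J. Number Theory \textbf{12} (2016); arXiv:1311.5578.

\bibitem[BCF21]{BCF21} M. Bhargava, J. Cremona, and T. Fisher, \emph{The proportion of genus one curves over $\Q$ defined by a binary quartic that everywhere locally have a point}, Int. J. Number Theory \textbf{17} (2021); arXiv:2004.12085.

\bibitem[BBL16]{BBL} M. J. Bright, T. D. Browning, and D. Loughran, \emph{Failures of weak approximation in families}, Compos. Math. \textbf{152} (2016), 1435--1475.

\bibitem[DY13]{DY} T. Du and T. Yang, \emph{Quaternions and Kudla's matching principle}, Math. Res. Lett. \textbf{20} (2013); arXiv:1208.0670.

\bibitem[FHP21]{FHP} T. Fisher, W. Ho, and J. Park, \emph{Everywhere local solubility for hypersurfaces in products of projective spaces}, Res. Number Theory \textbf{7} (2021); arXiv:1911.09623.

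\bibitem[Kot88]{Kot} R. E. Kottwitz, \emph{Tamagawa numbers}, Ann. of Math. (2) \textbf{127} (1988), 629--646.

\bibitem[LW54]{LW} S. Lang and A. Weil, \emph{Number of points of varieties in finite fields}, Amer. J. Math. \textbf{76} (1954), 819--827.

\bibitem[Lic69]{Lic} S. Lichtenbaum, \emph{Duality theorems for curves over $p$-adic fields}, Invent. Math. \textbf{7} (1969), 120--136.

\bibitem[PS99]{PS} B. Poonen and M. Stoll, \emph{The Cassels--Tate pairing on polarized abelian varieties}, Ann. of Math. (2) \textbf{150} (1999), 1109--1149.

\bibitem[PV04]{PV} B. Poonen and J. F. Voloch, \emph{Random Diophantine equations}, Arithmetic of higher-dimensional algebraic varieties, Progr. Math., vol.~226, Birkh\"auser, 2004, pp.~175--184.

\end{thebibliography}

\end{document}
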